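\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\e}{\mathbf e}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\qed}{\hfill$\Box$}

\title{Non-uniqueness in the Inverse Transport Theory\\ of Photoacoustics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quantitative photoacoustics seeks the optical parameters of a transport equation from the energy deposited inside the medium. We show that this energy does not determine the scattering kernel, even when it is known at every point and for every illumination. In each dimension $n\ge2$, and for arbitrary smooth positive absorption and scattering coefficients, we construct infinite-dimensional families of kernels with exactly the same measurements. The kernels can be taken positive, of class $C^m$ for any given $m$, uniformly close to the isotropic kernel, and equal to one another outside an arbitrarily small ball. They can be taken of class $C^\infty$ if they are allowed to vanish on a small set. Their anisotropy coefficients are different. We also show that the absorption coefficient itself is not determined once the usual symmetry assumption in the angular variable is dropped.
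\end{abstract}

\section{Introduction}

In photoacoustic tomography, a short pulse of light heats a tissue, and the ultrasound emitted by the heated region is recorded at its surface. The inversion has two steps. The acoustic step recovers the deposited energy $H(x)$ from the recorded pressure; see e.g.\ \cite{SU}. The optical step asks what $H$ reveals about the absorption and the scattering of light; see \cite{TC} for a review. In the diffusion approximation, the optical step is analyzed in \cite{BR,BU}.

For the radiative transfer equation, the optical step was formulated by Bal, Jollivet and Jugnon \cite{BJJ}. The unknowns are the attenuation $\sigma(x,v)$ and the scattering kernel $k(x,v',v)$. The data are the operator $A$ that maps an arbitrary illumination to $H$. They proved that $A$ determines the attenuation and the absorption when both are even in $v$. They also proved that, for continuous coefficients, $A$ then determines one angular moment of $k$, which suffices for the Henyey--Greenstein model. Their method does not recover the whole kernel, and does not cover scattering media without the evenness assumption. Later analyses, such as \cite{BKT,HNNR,LRZ,MR,RZ}, take the phase function as known. To our knowledge, both questions have remained open.

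There were good reasons to expect uniqueness. The Schwartz kernel of $A$ depends on $3n-2$ variables, exactly as $k$ does. Internal data are usually richer than boundary data, and angularly resolved boundary data do determine $k$ when $n\ge3$ and $\sigma=\sigma(x)$ \cite{CS}. Moreover, the gauge transformations that cause non-uniqueness in the boundary problem \cite{ST} do not preserve $A$.

This paper answers both questions in the negative. We construct media near which $A$ is constant along an infinite-dimensional affine space of kernels. The equality of the measurements is exact and includes all orders of scattering. The absorption and the total scattering coefficient may be any smooth positive functions of $x$, for instance constants, and no smallness is required of them. A variant of the construction gives two media with the same $A$ and different absorption.

The closest earlier idea is Boman's construction of a non-injective weighted Radon transform \cite{Bo}; see also \cite{GN}. There, an oscillating function has a very small transform, and the weight is modified so as to cancel it. Here a single background must hide the perturbation from all illuminations at once, and the errors are singular along the light rays. We cancel them with low frequencies produced by products of oscillations, an idea that goes back to Nash \cite{Na}. We also use the classical device of combining the intensities in two opposite directions, the gauge transformations of \cite{ST}, and a Borel-type summation of the kind used for the Stieltjes moment problem \cite{Du}. A non-uniqueness statement of a different nature, in which the Gr\"uneisen coefficient is also unknown, appears in \cite[Proposition 1.1]{MR}.

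Section \ref{sec:main} describes the model and states the results. Section \ref{sec:forward} constructs the background medium and estimates the fields generated by sources carried by lines. The theorems are proved in section \ref{sec:inverse}. The summation needed for $C^\infty$ kernels is carried out in the appendix.

\section{Setting and main results}\label{sec:main}

\subsection{The transport equation and the measurements}

Let $X\subset\R^n$, $n\ge2$, be open, bounded and convex, with $C^1$ boundary and outer normal $\nu$. We write $\Sp$ for the unit sphere, $\av f=\int_\Sp f\,dv$, and $\Gamma_-=\{(x,v)\in\partial X\times\Sp:\ v\cdot\nu(x)<0\}$. The photon density solves
\begin{equation}\label{eq:rte}
 v\cdot\nabla u+\sigma u=Ku:=\int_\Sp k(x,v',v)u(x,v')\,dv'\quad\mbox{in }X\times\Sp,
 \qquad u=\phi\quad\mbox{on }\Gamma_-.
\end{equation}
The scattering and absorption coefficients are
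\[
 \sigma_s(x,v)=\int_\Sp k(x,v,v')\,dv',\qquad \sigma_a=\sigma-\sigma_s .
\]
As in \cite{BJJ}, the pair $(\sigma,k)$ is \emph{admissible} if $\sigma$ and $k$ are bounded, $k\ge0$ and $\inf\sigma_a>0$.

Let $L$ be the inverse of $v\cdot\nabla+\sigma$ with zero data on $\Gamma_-$, and let $J\phi$ solve \eqref{eq:rte} with $k=0$. Then \eqref{eq:rte} reads $u=J\phi+LKu$. For an admissible pair, $I-LK$ is invertible on $L^1(X\times\Sp)$; see \cite[Lemma 2.4]{BJ} and \cite[section 3]{BJJ}. This is the only result on transport equations that we quote in the proofs. The measurements are the albedo operator with internal data,
\[
 A_{\sigma,k}:\ L^1(\Gamma_-,|v\cdot\nu|\,d\mu\,dv)\to L^1(X),\qquad A_{\sigma,k}\phi=H=\av{\sigma_au},
\]
where $d\mu$ is the surface measure on $\partial X$. Two media with the same $A$ generate the same acoustic signals for every illumination.

\subsection{The scattering kernel}

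From now on, $\sigma_a,\sigma_s\in C^\infty(\bar X)$ are given positive functions of $x$ alone, and $\sigma=\sigma_a+\sigma_s$. We also fix a positive reference kernel $k_0\in C^\infty(\bar X\times\Sp\times\Sp)$ with $\int k_0(x,v',v)\,dv=\sigma_s(x)$.

\begin{theorem}\label{thm:pos}
Let $x_0\in X$, let $m\ge1$ be an integer and let $\varepsilon>0$. There exist a ball $B$ centered at $x_0$ of radius less than $\varepsilon$, a positive kernel $k\in C^m(\bar X\times\Sp\times\Sp)$ and an infinite-dimensional vector space $\cD\subset C^m(\bar X\times\Sp\times\Sp)$ with the following properties.
\begin{itemize}
\item[(i)] $\int k(x,v',v)\,dv=\sigma_s(x)$, and $\|k-k_0\|_{C^m((\bar X\setminus B)\times\Sp\times\Sp)}<\varepsilon$.
\item[(ii)] Each $\delta\in\cD$ vanishes for $x\notin B$ and satisfies $\int\delta(x,v',v)\,dv=0$. If $\delta\ne0$, then $\int\delta(x,v',v)\,v'\cdot v\,dv$ is not identically zero.
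\item[(iii)] For every $\delta\in\cD$ with $\|\delta\|_\infty$ small enough, $(\sigma,k+\delta)$ is admissible and
\[
 A_{\sigma,k+\delta}=A_{\sigma,k}.
\]
\end{itemize}
Moreover $\|k-k_0\|_{L^1}<\varepsilon$. If $k_0(x_0,\cdot,\cdot)$ is constant, then $\|k-k_0\|_\infty<\varepsilon$.
\end{theorem}

By (ii), the media $(\sigma,k+\delta)$ have the same $\sigma_a$ and $\sigma_s$ but different anisotropy coefficients $\sigma_s^{-1}\int(k+\delta)\,v'\cdot v\,dv$. So the recovery of the anisotropy in \cite{BJJ} depends on the model assumed for the phase function. The last two statements show that non-uniqueness is dense in $L^1$, and that it occurs uniformly close to a homogeneous, isotropically scattering medium. For $n\ge3$, angularly resolved boundary measurements distinguish all these media \cite{CS}.

Non-uniqueness persists for infinitely smooth coefficients.

\begin{theorem}\label{thm:smooth}
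Let $x_0\in\partial X$, $m\ge1$ and $\varepsilon>0$. There exist a ball $B$ centered at $x_0$ of radius less than $\varepsilon$, a non-negative kernel $k\in C^\infty(\bar X\times\Sp\times\Sp)$, positive for $x\notin B$, and an infinite-dimensional vector space $\cD\subset C^\infty(\bar X\times\Sp\times\Sp)$ for which (i), (ii) and (iii) hold.
\end{theorem}

\subsection{The absorption coefficient}

Without scattering, $A$ determines any $\sigma_a(x,v)$ \cite[section 2.5]{BJJ}. With scattering, the uniqueness result \cite[Theorem 2.6]{BJJ} assumes that $\sigma_a$ and $\sigma$ are even in $v$, and that $\sigma$ is known near $\partial X$. The evenness assumption cannot be removed.

\begin{theorem}\label{thm:abs}
The kernel $k$ of Theorem \ref{thm:pos}, or of Theorem \ref{thm:smooth}, can be chosen so that the following also holds. There are admissible pairs $(\hat\sigma,\hat k)$, as regular as $(\sigma,k)$, arbitrarily close to it in $C^m$ and equal to it for $x\notin B$, such that
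\[
 A_{\hat\sigma,\hat k}=A_{\sigma,k},\qquad \hat\sigma_a\ne\sigma_a,\qquad \hat\sigma\ne\sigma .
\]
The functions $\hat\sigma_a-\sigma_a$ and $\hat\sigma-\sigma$ vanish near $\partial X$.
\end{theorem}

\subsection{Scope and method}

These theorems concern the general kernels considered in \cite{BJJ}. Our kernels are not of the form $k(x,v'\cdot v)$, and we do not impose the reciprocity relation $k(x,v',v)=k(x,-v,-v')$. We make no claim about those smaller classes. We obtain strict positivity for every finite $m$, but not for $m=\infty$.

The construction has three ingredients. First, the background is chosen in $B$ so that a weighted sum of the intensities in two opposite directions is constant along lines. A perturbation that only acts on this sum can be studied one line at a time. Second, if light is re-emitted from a line with a rapidly oscillating angular profile, it deposits very little energy. Third, two small terms in the background convert the $j$th oscillating profile into the $j$th element of a Fourier basis on $X\times\Sp$. The converted signal is much larger than the energy deposited directly. A Neumann series then gives a combination of profiles whose total effect is zero.

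\section{Line sources and estimates}\label{sec:forward}

We treat Theorems \ref{thm:pos} and \ref{thm:smooth} together and call them cases I and II. We set
\[
 \iota=1,\quad m_*=m,\quad p=m+2+12n(m+1)\quad\mbox{in case I};\qquad
 \iota=0,\quad m_*=p=\infty\quad\mbox{in case II}.
\]
We take $x_0=0$ and extend $\sigma$, $\sigma_s$ and $k_0$ smoothly to $\R^n$, with $\sigma>0$.

\subsection{Geometry and background medium}

Let $\e,\e'$ be orthogonal unit vectors. In case II we take $\e=-\nu(0)$, so that $X\subset\{x\cdot\e>0\}$. We use two small parameters, first $r$ and then $\eta$. Let $B_j$ be the open ball of center $0$ and radius $jr$. The ball in the theorems is $B=B_4$. Let $W$ be the open ball of center $5r(\e+\e')$ and radius $r/5$, and set
\[
 X_1=\{y:\ \mathrm{dist}(y,X)\le r\},\qquad V_j=\{v\in\Sp:\ \min(|v-\e|,|v+\e|)\le j\eta\}.
\]
We consider the family of lines $x_\ell(t)=\xi+tv'$ indexed by
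\[
 \cL=\{\ell=(\xi,v'):\ v'\in\Sp,\ |v'-\e|\le\eta,\ \xi\cdot v'=0,\ |\xi|\le\eta r\},\qquad d\ell=d\xi\,dv'.
\]
Given $\ell$, we write a direction as $\omega=\cos\theta\,v'+\sin\theta\,v^\perp$, where $v^\perp$ is a unit vector orthogonal to $v'$. Let $I_0=[\pi/6,\pi/3]$. For $r$ and then $\eta$ small, the following hold for all $\ell\in\cL$.
\begin{itemize}
\item[(G1)] $\bar W\subset X$, and $x_\ell(t)\in X\cap B_{3/2}$ for $t\in[r/2,r]$.
\item[(G2)] If $\theta\in I_0$, then $\omega\cdot\e\ge1/4$, $\omega\notin V_3$ and $|\partial_\theta(\omega\cdot\e)|\ge1/4$. If $t\in[r/2,r]$ and $z\in W$, the angle between $z-x_\ell(t)$ and $v'$ is interior to $I_0$.
\item[(G3)] For each $y\in X_1$ there is $\omega\notin V_3$ such that the half-line $y-t\omega$, $t>0$, meets $W$.
\item[(G4)] In case II, a ray issued from $x_\ell(t)$, $t\le r$, in a direction with $|\omega+v'|\le\eta$ meets $X_1$ only inside $B_2$. It meets $X$ only if $x_\ell(t)\in X$.
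\end{itemize}
Properties (G1) and (G2) are elementary for the line $\R\e$ and are stable under small perturbations. Property (G3) holds because $W$ is seen from $X_1$ under an angle bounded from below. The first part of (G4) follows from $X_1\subset\{y\cdot\e\ge-r\}$. For the second, suppose that the ray contains $y\in X$. Then $x_\ell(t)$ lies on a segment joining $y$ to the ball of center $2r\e$ and radius $r/2$. This ball is contained in the convex set $X$.

We fix smooth functions with values in $[0,1]$ as follows.
\begin{itemize}
\item $\zeta=1$ on $B_3$, with support in $B_4$; $\zeta'=1$ near $\bar B_2$, with support in $B_3$; $\zeta_1=1$ on $\bar X$, with support in the interior of $X_1$.
\item $a(v)$ is even, vanishes on $V_2$ and equals $1$ outside $V_3$.
\item $a_D(y,\omega)$ vanishes on $B_3\times\{\omega\cdot\e\ge1/4\}$, and equals $1$ if $y\notin B_4$ or $\omega\cdot\e\le0$. In particular, $a_D(y,\omega)=1$ when the half-line $y-t\omega$ meets $W$.
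\item $\rho(y)$, $w(t)$ and $a_1(\theta)$ are positive in the interior of $W$, $[r/2,r]$ and $I_0$, respectively, and vanish elsewhere.
\end{itemize}
We also fix real $\chi_0,\chi_1\in C^\infty(X_1\times\Sp)$ that vanish on $\Gamma_-$ and on $X_1\times V_3$, with
\begin{equation}\label{eq:chi}
 \av{\chi_0}=1,\quad\av{v\chi_0}=0,\qquad\av{\chi_1}=0,\quad\av{v\chi_1}=\e .
\end{equation}
They exist because $1,v_1,\dots,v_n$ are linearly independent on any cap of $\Sp$. Locally in $y$, one takes dual functions supported in a cap that avoids $V_3$ and, near $\partial X$, consists of outgoing directions. One then uses a partition of unity in $y$. We define
\begin{equation}\label{eq:Pi}
 \Pi f=\vartheta f-\chi_0\av{\vartheta f},\qquad \vartheta(y,v)=1-\zeta'(y)(1-a(v)).
\end{equation}
Then $\av{\Pi f}=0$, and $\Pi f=0$ on $\{\zeta'=1\}\times V_2$. Also, $\Pi f=f$ if $\av f=0$ and $f=0$ on $B_3\times V_3$.

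The function $\Sigma(x,v)=\int_0^{x\cdot v}\sigma(x-tv)\,dt$ satisfies $v\cdot\nabla\Sigma=\sigma$. In case I, let $\beta_0=e^{-\Sigma}$. In case II, let $\beta_0(x,v)\ge0$ be smooth and vanish exactly on $\bar B_2\times\{|v-\e|\le\eta\}$. We set
\[
 \beta=\sigma_s\frac{\beta_0}{\av{\beta_0}},\qquad k_1(x,v',v)=\zeta(x)\beta(x,v)+(1-\zeta(x))k_0(x,v',v).
\]
Then $\int k_1\,dv=\sigma_s$ on $X$. Moreover, $\tilde k=k_1$ satisfies
\begin{equation}\label{eq:star}
 e^{\Sigma(x,v)}\tilde k(x,v',v)=\iota\,e^{\Sigma(x,-v)}\tilde k(x,v',-v)
 \quad\mbox{for }x\in X\cap B_2,\ v'\in\Sp,\ |v-\e|\le\eta.
\end{equation}

Let $\Lambda\ge1$ be a large parameter, and for $i\ge1$ define
\[
 \lambda_i=\Lambda(2i)^2,\qquad\mu_i=\Lambda(2i+1)^2,\qquad\gamma_\lambda(v)=a(v)\sin(\lambda v\cdot\e).
\]
Note that $\av{\gamma_\lambda}=0$. Let $T_1,T_2,\dots$ be the real trigonometric monomials of a cube in $\R^{2n}$ whose interior contains $X_1\times\{|v|\le2\}$, listed by increasing frequency. The frequency of $T_i$ is of order $i^{1/2n}$. Given amplitudes $0<\alpha_i\le i^{-2}$, we define the continuous kernels
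\begin{equation}\label{eq:PD}
\begin{aligned}
 P(y,\omega,v)&=\sum_{i\ge1}\alpha_i\,\rho(y)\,\gamma_{\lambda_i}(\omega)\,\gamma_{\mu_i}(v),\\
 \hat D(y,\omega,v)&=\sum_{i\ge1}\alpha_i\,a_D(y,\omega)\,\gamma_{\mu_i}(\omega)\,T_i(y,v),\qquad D=\Pi\hat D,
\end{aligned}
\end{equation}
where $\Pi$ acts in $(y,v)$. The background kernel is
\begin{equation}\label{eq:k}
 k=k_1+P+D .
\end{equation}
It satisfies $\int k\,dv=\sigma_s$ and \eqref{eq:star}. We denote by $K_1$, $P$, $\hat D$, $D$ and $K$ the corresponding scattering operators.

We set $\Lambda_j=\Lambda j$ for $j\ge1$ and $\Lambda_j=1$ for $j\le0$. We write $f_j=O(\Lambda_j^{-\infty})$ in $C^l$ when $\|f_j\|_{C^l}\le C_N\Lambda_j^{-N}$ for all $N$. For $l=\infty$ this is required for every finite order. \emph{The constants never depend on $j$, $\Lambda$ or $(\alpha_i)$.} For $j\le0$ the notation only expresses boundedness. We use the same convention with $\Lambda_i\Lambda_j$ in place of $\Lambda_j$. Two distinct frequencies $\lambda\in\{\lambda_i,\mu_i\}$ and $\lambda'\in\{\lambda_j,\mu_j\}$ satisfy
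\begin{equation}\label{eq:gap}
 |\lambda\pm\lambda'|\ge\Lambda(i+j)\ge(\Lambda_i\Lambda_j)^{1/2}.
\end{equation}

\subsection{Sources carried by lines}

A \emph{line source} is a function $g(\ell,t,\omega)$, which describes photons emitted at $x_\ell(t)$ in the direction $\omega$. It is a \emph{band source} if it is supported in $\{t\in[r/2,r],\ \theta\in I_0\}$. It is a \emph{backward source} if it is supported in $\{t\le r,\ |\omega+v'|\le\eta\}$. Backward sources only occur in case II.

For each $\ell$, the field $\psi^1$ of the emitted photons that have not collided is a measure. We only use its angular moments. For a weight $Q(y,\omega)$ and $y\in X_1$ off the line, they are defined by
\begin{equation}\label{eq:mom}
 \av{Q\psi^1}(y,\ell)=\int_\R g(\ell,t,\omega)\,Q(y,\omega)\,\frac{E(x,y)}{|y-x|^{n-1}}\,dt,
 \qquad x=x_\ell(t),\quad\omega=\frac{y-x}{|y-x|},
\end{equation}
where $E(x,y)=\exp\big(-|y-x|\int_0^1\sigma(x+t(y-x))\,dt\big)$. This also defines the action of any scattering operator on $\psi^1$. Write $y=x_\ell(s)+bv^\perp$ with $b>0$. The change of variables $t=s-b\cot\theta$, for which $|y-x|=b/\sin\theta$, gives
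\begin{equation}\label{eq:polar}
 \av{Q\psi^1}=b^{2-n}\int_0^\pi g(\ell,s-b\cot\theta,\omega)\,Q(y,\omega)\,E(x,y)\,\sin^{n-3}\theta\,d\theta .
\end{equation}

We first record two non-stationary phase estimates.

\begin{lemma}\label{lem:osc}
(a) If $f$ stays in a bounded subset of $C^\infty(X_1\times\Sp\times\cL)$ and vanishes for $\omega\in V_2$, then $\av{fe^{i\lambda\omega\cdot\e}}=O((1+|\lambda|)^{-\infty})$ in $C^\infty$.

(b) Let $f$ be a band source, and let $Q$ vanish on $B_2\times\{\omega\cdot\e\ge1/4\}$. If $f$ and $Q$ stay in bounded subsets of $C^\infty$, then the field of the source $fe^{i\lambda\omega\cdot\e}$ satisfies $\av{Q\psi^1}=O((1+|\lambda|)^{-\infty})$ in $C^\infty(X_1\times\cL)$.
\end{lemma}

The weight $Q=1$ is excluded from (b), and $\av{\psi^1}$ is in general singular on the line. The next lemma provides sources for which this singularity is removed.

\begin{lemma}\label{lem:src}
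There are smooth line sources $g_j$, $j\ge-1$, independent of $(\alpha_i)$, of the form
\[
 g_j=w(t)a_1(\theta)\sin(\lambda_j\omega\cdot\e)+g_j'\quad(j\ge1),\qquad g_j=g_j'\quad(j=-1,0),
\]
with the following properties.
\begin{itemize}
\item[(a)] $g_j'$ is a band source in case I, and the sum of a band source and a backward source in case II. Each part is $O(\Lambda_j^{-\infty})$ in $C^\infty$, locally in $t$.
\item[(b)] The field $\psi_j^1$ of $g_j$ satisfies $\av{\psi_j^1}=O(\Lambda_j^{-\infty})$ in $C^p(X_1\times\cL)$.
\item[(c)] $\int g_{-1}\,d\omega=w'(t)$ and $\int g_0\,\omega\cdot v'\,d\omega=w(t)$. All the other integrals $\int g_j\,d\omega$ and $\int g_j\,\omega\cdot v'\,d\omega$ vanish.
\end{itemize}
\end{lemma}

We now complete $\psi^1$ to a field with zero angular average. For $g=g_j$, we set
\begin{equation}\label{eq:psi}
\begin{aligned}
 \psi^2(y,v,\ell)&=\int_0^\infty E(y-tv,y)\,(P\psi^1)(y-tv,v,\ell)\,dt,\qquad F=\av{\psi^1+\psi^2},\\
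 F_1(y,\ell)&=-\int_0^\infty(\zeta_1\sigma F)(y-t\e,\ell)\,dt,\qquad \psi^3=-\chi_0F-\chi_1F_1,
\end{aligned}
\end{equation}
and $\psi=\psi^1+\psi^2+\psi^3$. Then $\av\psi=0$. Since $\bar W\subset X$ and $\psi^3=0$ on $\Gamma_-$, we have
\begin{equation}\label{eq:lift}
 \psi^2=LP\psi^1,\qquad\psi^3=L(v\cdot\nabla+\sigma)\psi^3\qquad\mbox{on }X\times\Sp.
\end{equation}
The failure of $\psi$ to solve the transport equation with source $g$ is measured by the residual
\begin{equation}\label{eq:R}
 R=K_1\psi+P(\psi^2+\psi^3)-(v\cdot\nabla+\sigma)\psi^3+\hat D\psi .
\end{equation}
All these objects are linear in $g$. We give them the index $j$ when $g=g_j$.

\begin{lemma}\label{lem:res}
(a) On $X\times\Sp$ we have $K\psi-P\psi^1-(v\cdot\nabla+\sigma)\psi^3=\Pi R$.

(b) There is a positive function $h\in C^\infty(X_1\times\cL)$, independent of $j$, $\Lambda$ and $(\alpha_i)$, such that
\[
 R_j=\alpha_j^2\,h(y,\ell)\,T_j(y,v)+\cE_j\quad(j\ge1),\qquad R_j=\cE_j\quad(j=-1,0),
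\]
with $\cE_j=O(\Lambda_j^{-\infty})$ in $C^{p-1}(X_1\times\Sp\times\cL)$. The fields $\psi^2_j$ are uniformly bounded, and the fields $\psi_j^3$ are uniformly bounded in $C^1$.
\end{lemma}

\paragraph{Proof of Lemma \ref{lem:osc}.}
The only critical points of $\omega\cdot\e$ on $\Sp$ are $\pm\e$, so (a) follows by integration by parts.

In (b), the moment vanishes for $y\in B_2$, by (G2). For $y\notin B_{7/4}$, the integrand in \eqref{eq:polar} vanishes unless $b=|y-x|\sin\theta\ge r/8$, by (G1). In that region, $s$, $b$ and $v^\perp$ are smooth functions of $(y,\ell)$. We integrate by parts in $\theta$ using (G2). Each derivative in $(y,\ell)$ costs at most one power of $\lambda$, which further integrations by parts absorb. \qed

\paragraph{Proof of Lemma \ref{lem:src}.}
Let $q=\cot(\theta/2)$, so that
\begin{equation}\label{eq:q}
 \cot\theta=\frac{q-q^{-1}}2,\qquad\sin\theta=\frac{2q}{1+q^2},\qquad\cos\theta=\frac{q^2-1}{q^2+1}.
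\end{equation}
For any integer $M\ge0$, the functions
\begin{equation}\label{eq:weights}
 q^l\sin^{n-3}\theta\quad(|l|\le M),\qquad\sin^{n-2}\theta,\qquad\cos\theta\sin^{n-2}\theta
\end{equation}
are linearly independent on $I_0$. Indeed, after division by $\sin^{n-3}\theta$, the first ones are Laurent monomials in $q$, while the last two have poles of order one and two at $q=\sqrt{-1}$. We choose a dual family in $C_c^\infty(\mathrm{int}\,I_0)$ for the measure $d\theta$.

For $j\ge1$, consider the integrals in $\theta$ of $a_1(\theta)\sin(\lambda_j\omega\cdot\e)$ against the functions \eqref{eq:weights}. By (G2), they are $O(\Lambda_j^{-\infty})$ in $C^\infty$ as functions of $(v',v^\perp)$. We subtract from $a_1(\theta)\sin(\lambda_j\omega\cdot\e)$ the corresponding combination of dual functions, and multiply by $w(t)$. This defines $g_j$. We let $g_{-1}$ be $w'(t)/|\Sp^{n-2}|$ times the function dual to $\sin^{n-2}\theta$, and $g_0$ be $w(t)/|\Sp^{n-2}|$ times the function dual to $\cos\theta\sin^{n-2}\theta$. Here $|\Sp^0|=2$. Properties (a) and (c) hold, since $d\omega=\sin^{n-2}\theta\,d\theta\,dv^\perp$.

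By \eqref{eq:polar}, $\av{\psi_j^1}=b^{2-n}\Phi_j(s,b,v^\perp,\ell)$, where $\Phi_j$ is smooth up to $b=0$. Integration by parts in $\theta$ gives $\Phi_j=O(\Lambda_j^{-\infty})$ in $C^\infty$ on bounded sets. By \eqref{eq:q}, the factor $w(s-b\cot\theta)E(x,y)$ is a smooth function of $(b/q,\,b,\,bq)$ and of $(s,v^\perp,\ell)$. The same is true with $w'$ in place of $w$. The Taylor coefficient of $b^l$ in this factor is therefore a combination of $q^{-l},\dots,q^l$. The angular profiles of the $g_j$ are orthogonal to $q^l\sin^{n-3}\theta$ for $|l|\le M$. Hence $\Phi_j$ vanishes to order $M+1$ at $b=0$.

In case I, we take $M=p+n-2$. Taylor's formula gives $\av{\psi_j^1}=b^{p+1}\tilde\Phi_j$, with $\tilde\Phi_j=O(\Lambda_j^{-\infty})$ in $C^\infty$. The derivatives of order $l$ of $b$ and $v^\perp$ with respect to $(y,\ell)$ are $O(b^{1-l})$ and $O(b^{-l})$. So the derivatives of $\av{\psi_j^1}$ of order at most $p$ are bounded by $C_N\Lambda_j^{-N}b$. They extend continuously by zero to the line, and (b) follows.

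In case II, we take $M=0$ and add backward sources that cancel the whole Taylor series of $\Phi_j$. This is done in the appendix. \qed

\paragraph{Proof of Lemma \ref{lem:res}.}
We first prove (b). The backward part of $g_j$ is not seen by $P$ or $\hat D$, since $a=0$ on $V_2$. By (G4), its field on $X_1$ is supported in $B_2$.

We have $P\psi_j^1=\sum_i\alpha_i\gamma_{\mu_i}(v)\av{\rho\gamma_{\lambda_i}\psi_j^1}$. We expand the products of sines and apply Lemma \ref{lem:osc}(b), together with \eqref{eq:gap} and Lemma \ref{lem:src}(a). The only non-oscillating contribution of the leading part of $g_j$ comes from $\sin^2(\lambda_j\omega\cdot\e)$. Thus
\[
 \av{\rho\gamma_{\lambda_i}\psi_j^1}=\mathbf 1_{i=j}\,h_1(y,\ell)+O((\Lambda_i\Lambda_j)^{-\infty})\quad\mbox{in }C^\infty .
\]
Here $h_1$ is half the moment \eqref{eq:mom} of the source $w(t)a_1(\theta)$ with weight $\rho$. It is smooth, vanishes for $y\notin W$, and is positive on $W\times\cL$ by (G2). Since $\|\gamma_{\mu_i}\|_{C^l}\le C_l\Lambda_i^{2l}$, we can sum the remainders over $i$ and obtain
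\begin{equation}\label{eq:psi2}
 \psi_j^2=\alpha_j\gamma_{\mu_j}(v)\,h_2(y,v,\ell)+O(\Lambda_j^{-\infty})\quad\mbox{in }C^\infty,
 \qquad h_2=\int_0^\infty E(y-tv,y)\,h_1(y-tv,\ell)\,dt .
\end{equation}
The first term is absent for $j\le0$.

By \eqref{eq:psi2} and Lemma \ref{lem:osc}(a), $\av{\psi_j^2}$ and $K_1\psi_j^2$ are $O(\Lambda_j^{-\infty})$ in $C^\infty$. With Lemma \ref{lem:src}(b), it follows that $F$, $F_1$, $\psi_j^3$ and $K_1\psi^3_j$ are $O(\Lambda_j^{-\infty})$ in $C^p$. Hence $(v\cdot\nabla+\sigma)\psi_j^3=O(\Lambda_j^{-\infty})$ in $C^{p-1}$. On $B_3$, the kernel $k_1$ does not depend on the incoming direction, so
\[
 K_1\psi_j^1=\zeta'\beta\av{\psi_j^1}+(1-\zeta')K_1\psi_j^1 .
\]
Both terms are $O(\Lambda_j^{-\infty})$ in $C^p$, by Lemma \ref{lem:src}(b) and Lemma \ref{lem:osc}(b), respectively.

It remains to treat $P(\psi_j^2+\psi_j^3)$ and $\hat D\psi_j$. By Lemma \ref{lem:osc}, \eqref{eq:gap} and \eqref{eq:psi2}, the coefficients
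\[
 \av{\gamma_{\lambda_i}\psi_j^2},\qquad\av{\gamma_{\lambda_i}\psi_j^3},\qquad
 \av{a_D\gamma_{\mu_i}\psi_j^1},\qquad\av{a_D\gamma_{\mu_i}\psi_j^3}
\]
are $O((\Lambda_i\Lambda_j)^{-\infty})$ in $C^p$. For the first and the third, we use that no $\lambda$ equals any $\mu$. For the second and the fourth, we apply Lemma \ref{lem:osc}(a) to $\chi_0$ and $\chi_1$. There is one resonant coefficient:
\[
 \av{a_D\gamma_{\mu_i}\psi_j^2}=\mathbf 1_{i=j}\,\alpha_jh+O((\Lambda_i\Lambda_j)^{-\infty})\quad\mbox{in }C^\infty,
 \qquad h=\tfrac12\av{a_Da^2h_2}.
\]
In \eqref{eq:PD}, these coefficients multiply $\rho\gamma_{\mu_i}$ or $T_i$, whose $C^l$ norms are at most $C_l\Lambda_i^{2l}$. Summing over $i$ gives the formula for $R_j$. Finally $h_2\ge0$, and $a_D=a=1$ and $h_2>0$ in the direction given by (G3). Thus $h>0$.

To prove (a), let $R'=R-\hat D\psi$. The left-hand side of (a) equals $R'+D\psi=R'+\Pi\hat D\psi$, so it suffices to show that $\Pi R'=R'$ on $X\times\Sp$. On $B_3$ we have $P=0$ and $K_1\psi=\beta\av\psi=0$. Also $\psi^3=0$ for $v\in V_3$. Hence $R'=0$ on $B_3\times V_3$. By \eqref{eq:chi} and $\av{\gamma_{\mu_i}}=0$, we have on $X$
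\[
 \av{R'}=\sigma_s\av\psi+\e\cdot\nabla F_1+\sigma F=0 .
\]
The properties listed after \eqref{eq:Pi} now give $\Pi R'=R'$. \qed

\section{Derivation of the non-uniqueness results}\label{sec:inverse}

\subsection{Cancellation of the residual}

\begin{proposition}\label{prop:cancel}
For $\Lambda$ large enough, one can choose $(\alpha_i)$ so that $P$ and $D$ are of class $C^{m_*}$,
\begin{equation}\label{eq:small}
 \|P\|_{C^m}+\|D\|_{C^m}\le C/\Lambda,
\end{equation}
and the following holds. For each $j_0\in\{-1,0\}$, there are functions $c_j\in C^{m_*}(\cL)$ such that
\begin{equation}\label{eq:g}
 g=g_{j_0}+\sum_{j\ge1}c_j(\ell)\,g_j
\end{equation}
converges in $C^{m_*}$, locally in $t$, and its residual $R$ vanishes on $X\times\Sp\times\cL$.
\end{proposition}

\paragraph{Proof.}
Extend $\zeta_1\cE_j/h$ from $\Sp$ to $\R^n$ radially, with a fixed cutoff near $|v|=1$, and expand it in Fourier series. This gives
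\[
 \frac{\cE_j}h=\sum_{i\ge1}\cE_{ij}(\ell)\,T_i(y,v)\qquad\mbox{on }X\times\Sp\times\cL.
\]
By Lemma \ref{lem:res}(b), for finite integers $l\le l'\le p-1$ and all $N$,
\begin{equation}\label{eq:Eij}
 \|\cE_{ij}\|_{C^l(\cL)}\le C_{l',N}\;i^{-(l'-l)/2n}\,\Lambda_j^{-N}.
\end{equation}

We claim that there is a sequence $0<\kappa_i\le i^{-2m-2}$, independent of $\Lambda$ and $(\alpha_i)$, and rapidly decreasing in case II, such that
\begin{equation}\label{eq:kappa}
 \|\cE_{ij}\|_{C^l(\cL)}\le C_l\,\kappa_i^3\,\Lambda_j^{-2m-3}\qquad\mbox{for all finite }l\le m_*+1 .
\end{equation}
In case I, we take $\kappa_i=i^{-2m-2}$. Then \eqref{eq:kappa} is \eqref{eq:Eij} with $l=m+1$ and $l'=p-1$. In case II, let $z_{i,l}$ be the supremum of $\Lambda_j^{2m+3}\|\cE_{ij}\|_{C^l}$ over all $j$, all $\Lambda$ and all amplitudes. By \eqref{eq:Eij}, it decreases rapidly in $i$ for each $l$. So does
\[
 z_i=e^{-i}+\sum_{l\ge0}2^{-l}\frac{z_{i,l}}{1+\sup_{i'}(i')^lz_{i',l}},
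\]
and $z_{i,l}\le C_lz_i$. We take for $\kappa_i$ a small multiple of $z_i^{1/3}$. This proves the claim.

We now choose
\[
 \alpha_i=\Lambda^{-m-1}\kappa_i .
\]
The $C^l$ norms of the $i$th terms in \eqref{eq:PD} are at most $C_l\,\alpha_i(\Lambda i^2)^l$. This gives \eqref{eq:small} and the regularity of $P$ and $D$.

By Lemma \ref{lem:res}(b), the residual of \eqref{eq:g} vanishes if
\begin{equation}\label{eq:system}
 c_i+\sum_{j\ge1}\alpha_i^{-2}\cE_{ij}\,c_j=-\alpha_i^{-2}\cE_{ij_0},\qquad i\ge1 .
\end{equation}
For $j\ge1$, \eqref{eq:kappa} gives
\begin{equation}\label{eq:matrix}
 \alpha_i^{-2}\|\cE_{ij}\|_{C^l}\le C_l\,\Lambda^{-1}\kappa_i\,j^{-2m-3},
 \qquad \alpha_i^{-2}\|\cE_{ij_0}\|_{C^l}\le C_l\,\Lambda^{2m+2}\kappa_i .
\end{equation}
Thus the matrix $\mathcal M(\ell)=(\alpha_i^{-2}\cE_{ij}(\ell))_{i,j\ge1}$ acts on bounded sequences with norm at most $C/\Lambda$. It is of class $C^{m_*}$ in $\ell$ for the operator norm, since \eqref{eq:matrix} holds up to order $m_*+1$. The right-hand side of \eqref{eq:system} is likewise of class $C^{m_*}$ with values in the bounded sequences.

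For large $\Lambda$, the operator $I+\mathcal M(\ell)$ is invertible. So \eqref{eq:system} has a solution of class $C^{m_*}$ with values in the bounded sequences. Substituting it back into \eqref{eq:system} and using \eqref{eq:matrix}, we get $\|c_i\|_{C^l}\le C_{l,\Lambda}\kappa_i$ for all finite $l\le m_*$. Since $\|g_j\|_{C^l}\le C_l(\Lambda j^2)^l$, the series \eqref{eq:g} converges in $C^{m_*}$.

The $c_j$ are summable. By Lemmas \ref{lem:src} and \ref{lem:res}, the series for $\av{\psi^1}$, $\psi^2$ and $R$ converge uniformly, and the series for $\psi^3$ converges in $C^1$. Hence \eqref{eq:lift}, Lemma \ref{lem:res}(a) and $\av\psi=0$ remain valid for $g$, and $R=0$. \qed

\subsection{Invisible perturbations}

We fix $\Lambda$ so large that Proposition \ref{prop:cancel} applies and $k\ge k_1/2$ on $\bar X\times\Sp\times\Sp$. In case I this is possible by \eqref{eq:small}, since $k_1>0$. In case II, $k_1$ vanishes only for $(x,v)\in\bar B_2\times\{|v-\e|\le\eta\}$, and $P+D$ vanishes on a fixed neighborhood of this set. Thus $(\sigma,k)$ is admissible.

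Let $g$ be given by \eqref{eq:g}, and let $c\in C_c^\infty(\mathrm{int}\,\cL)$. For $\ell=(\xi,v')\in\cL$ and $x=x_\ell(t)\in\bar X$, we define
\begin{equation}\label{eq:delta}
 \delta(x,v',v)=e^{\Sigma(x,v')}c(\ell)\,g(\ell,t,v),\qquad
 \delta(x,-v',v)=\iota\,e^{\Sigma(x,-v')}c(\ell)\,g(\ell,t,v),
\end{equation}
and we set $\delta=0$ elsewhere. This function is of class $C^{m_*}$. It vanishes for $x\notin B_2$, by (G1) and (G4). It vanishes for $v\in V_1$ in case I, and for $|v-\e|\le2\eta$ in case II. Hence $\tilde k=k+\delta$ satisfies \eqref{eq:star}. Moreover, $k$ is bounded from below on the support of $\delta$. So $(\sigma,\tilde k)$ is admissible when $\|\delta\|_\infty$ is small.

\begin{proposition}\label{prop:inv}
Assume that $(\sigma,\tilde k)$ is admissible. Let $u$ and $\tilde u$ solve \eqref{eq:rte} with the kernels $k$ and $\tilde k$, and with the same $\sigma$ and $\phi$. Then $\av{\tilde u}=\av u$ in $X$.
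\end{proposition}

\paragraph{Proof.}
For $|v'-\e|\le\eta$, set
\[
 Z=e^{\Sigma(x,v')}\tilde u(x,v')+\iota\,e^{\Sigma(x,-v')}\tilde u(x,-v').
\]
Let $\tilde K$ be the scattering operator of $\tilde k$. Since $v\cdot\nabla(e^\Sigma\tilde u)=e^\Sigma\tilde K\tilde u$, property \eqref{eq:star} gives
\[
 v'\cdot\nabla Z=e^{\Sigma(x,v')}\tilde K\tilde u(x,v')-\iota\,e^{\Sigma(x,-v')}\tilde K\tilde u(x,-v')=0
 \qquad\mbox{in }X\cap B_2 .
\]
So for almost every $\ell\in\cL$, the function $Z$ takes a constant value $Z(\ell)$ on the segment cut out by $X\cap B_2$. We have $Z\in L^1(\cL)$, by (G1) and the identity $dx\,dv'=dt\,d\ell$. By \eqref{eq:delta},
\[
 S(x,v):=(\tilde K-K)\tilde u(x,v)=\int c(\ell)Z(\ell)\,g(\ell,x\cdot v',v)\,dv',\qquad \ell=(x-(x\cdot v')v',v'),
\]
where $cZ$ is extended by zero outside $\cL$.

Let $Q$ be a bounded weight. Using polar coordinates centered at $y$, and again $dx\,dv'=dt\,d\ell$, we find
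\begin{equation}\label{eq:super}
 \av{Q\,LS}(y)=\int_\cL c(\ell)Z(\ell)\,\av{Q\psi^1}(y,\ell)\,d\ell\qquad\mbox{for a.e. }y\in X .
\end{equation}
Fubini's theorem applies because $|y-x|^{1-n}$ is locally integrable in $y$. In case II, the points of the line outside $X$ do not contribute to \eqref{eq:mom} for $y\in X$, by (G4).

Define
\[
 \Psi=LS+\int_\cL cZ\,(\psi^2+\psi^3)\,d\ell\ \in L^1(X\times\Sp).
\]
By \eqref{eq:super}, $\av\Psi=\int cZ\av\psi\,d\ell=0$ and $K\Psi=\int cZ\,K\psi\,d\ell$. Since $R=0$, Lemma \ref{lem:res}(a) and \eqref{eq:lift} give $\psi^2+\psi^3=LK\psi$. Therefore
\[
 (I-LK)\Psi=LS .
\]
Subtracting the integral equations of $\tilde u$ and $u$ gives $(I-LK)(\tilde u-u)=LS$ as well. As $I-LK$ is invertible, $\tilde u-u=\Psi$. Hence $\av{\tilde u-u}=0$. \qed

\paragraph{Proof of Theorems \ref{thm:pos} and \ref{thm:smooth}.}
We take $4r<\varepsilon$. Since $k_1=k_0$ outside $B$, property (i) follows from \eqref{eq:small} for large $\Lambda$. We take $j_0=0$ and let $\cD$ be the set of kernels \eqref{eq:delta} with $c\in C_c^\infty(\mathrm{int}\,\cL)$. By Lemma \ref{lem:src}(c), $\int\delta\,dv=0$ everywhere, and
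\[
 \int_\Sp\delta(x_\ell(t),v',v)\,v'\cdot v\,dv=e^{\Sigma(x_\ell(t),v')}c(\ell)\,w(t),\qquad\ell=(\xi,v')\in\cL.
\]
So the linear map $c\mapsto\delta$ is injective, and (ii) holds. The two media have the same absorption $\sigma_a(x)$. Proposition \ref{prop:inv} then gives
\[
 A_{\sigma,k+\delta}\phi=\sigma_a\av{\tilde u}=\sigma_a\av u=A_{\sigma,k}\phi ,
\]
which is (iii).

In case I, we have $\beta=\sigma_s(0)/|\Sp|+O(r)$ on $B$. Hence $\|k_1-k_0\|_{L^1}=O(r^n)$, and $\|k_1-k_0\|_\infty=O(r)$ if $k_0(0,\cdot,\cdot)$ is constant. Choosing $r$ small and then $\Lambda$ large gives the last two statements of Theorem \ref{thm:pos}. \qed

\subsection{Changing the absorption}

\paragraph{Proof of Theorem \ref{thm:abs}.}
We use \eqref{eq:delta} with $j_0=-1$ and with $c\ne0$ small. By Proposition \ref{prop:inv}, $\av{\tilde u}=\av u$. This time $\delta$ changes the absorption, and we compensate with a gauge transformation. For $\ell=(\xi,v')\in\cL$ and $x=x_\ell(t)$, set
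\[
 f(x,v')=-e^{\Sigma(x,v')}c(\ell)w(t),\qquad f(x,-v')=\iota\,e^{\Sigma(x,-v')}c(\ell)w(t),
\]
and let $f=0$ elsewhere. Then $f$ is smooth, nonzero and compactly supported in $(X\cap B_2)\times\Sp$. Lemma \ref{lem:src}(c) and \eqref{eq:star} give, respectively,
\[
 -v\cdot\nabla f+\sigma f=\int_\Sp\delta(x,v,v')\,dv',\qquad\int_\Sp\tilde k(x,v,v')f(x,v')\,dv'=0 .
\]
For small $c$, the function $G=1+f$ is positive. By these two identities,
\begin{equation}\label{eq:adj}
 -v\cdot\nabla G+\sigma G-\int_\Sp\tilde k(x,v,v')\,G(x,v')\,dv'=\sigma_a(x).
\end{equation}

Define
\[
 \hat\sigma=\sigma-\frac{v\cdot\nabla G}G,\qquad
 \hat k(x,v',v)=\tilde k(x,v',v)\frac{G(x,v)}{G(x,v')}.
\]
Dividing \eqref{eq:adj} by $G$ shows that the absorption of $(\hat\sigma,\hat k)$ is $\hat\sigma_a=\sigma_a/G$. In particular, this pair is admissible. The function $\hat u=G\tilde u$ solves \eqref{eq:rte} for $(\hat\sigma,\hat k)$ with the same $\phi$, because $G=1$ near $\partial X$. Therefore
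\[
 A_{\hat\sigma,\hat k}\phi=\av{\hat\sigma_a\hat u}=\sigma_a\av{\tilde u}=\sigma_a\av u=A_{\sigma,k}\phi .
\]
We have $\hat\sigma_a\ne\sigma_a$ because $f\ne0$. We have $\hat\sigma\ne\sigma$ because a nonzero function with compact support cannot satisfy $v\cdot\nabla f=0$. Replacing $c$ by a small multiple makes $(\hat\sigma,\hat k)$ arbitrarily close to $(\sigma,k)$ in $C^m$. \qed

\appendix
\section{Backward corrections}

We complete the proof of Lemma \ref{lem:src} in case II. We start from the band sources constructed there with $M=0$, and we add to $g_j$ a series
\begin{equation}\label{eq:borel}
 \sum_{l\ge0}w_{l,j}(t,v^\perp,\ell)\,f_l(\theta).
\end{equation}

Choose $\varphi_l\in C_c^\infty(1/2,1)$ such that $\int\varphi_l(q)q^i\,dq$ equals $1$ for $i=-l$ and $0$ for $-l<i\le l+4$. For any $d>0$, the function $d^{\,l-1}\varphi_l(q/d)$ has the same moments in this range. With scales $0<d_l\le\eta/2$ to be chosen, we set
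\[
 f_l(\theta)=d_l^{\,l-1}\varphi_l(q/d_l)\,(1+q^2)^2\,\Big|\frac{dq}{d\theta}\Big|\,\sin^{3-n}\theta .
\]
On the support of $f_l$ we have $|\omega+v'|\le2q\le\eta$. Moreover,
\begin{equation}\label{eq:flmom}
 \int_0^\pi f_l\,q^i\sin^{n-3}\theta\,d\theta=\mathbf 1_{i=-l}\qquad(|i|\le l).
\end{equation}
By \eqref{eq:q}, $(1+q^2)^2\sin\theta$ and $(1+q^2)^2\sin\theta\cos\theta$ are combinations of $q$ and $q^3$. So $f_l$ is orthogonal to $\sin^{n-2}\theta$ and to $\cos\theta\sin^{n-2}\theta$, and \eqref{eq:borel} does not affect property (c).

Consider the contribution of a source $\tilde w(t,v^\perp,\ell)f_l(\theta)$ to $\Phi_j=b^{n-2}\av{\psi_j^1}$. As before, $\tilde w(s-b\cot\theta)E(x,y)$ is a smooth function of $(b/q,b,bq)$. By \eqref{eq:flmom}, the source does not contribute to the Taylor coefficients of $b^0,\dots,b^{l-1}$. Its contribution to the coefficient of $b^l$ is the coefficient of $(b/q)^l$ in that function. When the last two arguments are set to zero and $b/(2q)=t'$, the function becomes
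\[
 \tilde w(s+t')\exp\Big(-\int_s^{s+t'}\sigma(x_\ell(t))\,dt\Big).
\]
The contribution to the coefficient of $b^l$ is therefore
\[
 \frac1{2^l\,l!}\big(\partial_s-\sigma(x_\ell(s))\big)^l\tilde w(s),
\]
which does not depend on $d_l$.

We now proceed by induction on $l$. Suppose that the terms of index less than $l$ in \eqref{eq:borel} have been chosen so that the coefficients of $b^0,\dots,b^{l-1}$ vanish. Let $U_{l,j}(s,v^\perp,\ell)$ be the resulting coefficient of $b^l$. It vanishes for $s\ge r$, and it is $O(\Lambda_j^{-\infty})$ in $C^\infty$, locally in $s$. We define $w_{l,j}$ by
\[
 \big(\partial_t-\sigma(x_\ell(t))\big)^lw_{l,j}=-2^l\,l!\;U_{l,j},\qquad w_{l,j}=0\quad\mbox{for }t\ge r .
\]
Then $w_{l,j}$ is also $O(\Lambda_j^{-\infty})$ in $C^\infty$, locally in $t$, and the new term cancels the coefficient of $b^l$.

On the support of $f_l$, the quantities $q$ and $\sin\theta$ are comparable to $d_l$. Each derivative in $\omega$ or $\ell$ costs at most a factor $d_l^{-1}$. Hence, as functions of $(\ell,t,\omega)$,
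\[
 \|q^{-i}w_{l,j}f_l\|_{C^i(\{|t|\le l\})}\le C_l\,d_l^{\,l+2-n-2i}\,\Lambda_j^{-l}\qquad(0\le i\le l),
\]
where $C_l$ does not depend on $d_l$, $j$ or $\Lambda$. For $l<n$ we take $d_l=\eta/2$. For $l\ge n$ we take $d_l$ so small that the right-hand side is at most $2^{-l}\Lambda_j^{-l}$ for all $i\le(l-n)/2$. This completes the induction.

With these choices, \eqref{eq:borel} converges in $C^\infty$, locally in $t$, even after multiplication by any power of $q^{-1}$. Its sum is $O(\Lambda_j^{-\infty})$ in each of these weighted norms. In particular it is a smooth backward source, flat at $\omega=-v'$, and property (a) holds.

Finally, consider the contribution of \eqref{eq:borel} to \eqref{eq:polar}. On the support of the integrand we have $s\le t\le r$, so $x$ stays in a bounded set, and $E\le1$. Derivatives in $(s,b,v^\perp,\ell)$ only produce powers of $q^{-1}$, which the weighted bounds absorb. We may thus differentiate under the integral and term by term. It follows that $\Phi_j$ is smooth up to $b=0$, is $O(\Lambda_j^{-\infty})$ in $C^\infty$, and has vanishing Taylor series at $b=0$. The argument used in case I now applies for every finite $p$, and gives (b). \qed

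\end{document}
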